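\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\def\fe{{\mathfrak e}}
\def\fg{{\mathfrak g}}
\def\fn{{\mathfrak n}}
\def\fsl{{\mathfrak{sl}}}
\def\PP{{\mathbb P}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\BC{{\mathbb C}}
\def\cA{{\mathcal A}}
\def\cE{{\mathcal E}}
\def\cI{{\mathcal I}}
\def\cM{{\mathcal M}}
\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}
\def\cZ{{\mathcal Z}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\newtheorem{prop}{Proposition}

\begin{document}

\title[Compactifications of contact manifolds of cubics]{Compactifications of the homogeneous contact manifold of a cubic form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Let $c$ be a complex cubic form in $p$ variables, whose hypersurface $Z_c$ is not a cone. Hwang and Manivel \cite{hm} attached to $c$ a homogeneous contact manifold $X_c$ of dimension $2p+3$, on which every regular function is constant. We study two questions about its compactifications.

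The first belongs to contact geometry. The main result of \cite{hm} is that $X_c$ has a smooth contact Fano compactification exactly when $c$ is the norm of a semi-simple Jordan algebra. (The Fano condition is implicit there, and cannot be omitted: see Proposition \ref{nonfano}.) Smooth contact Fano varieties have since been classified \cite{oai,hlw,fu}. Here we assume neither that the compactification is smooth, nor that the contact structure extends to it. We show that if $p\ge 3$ and $X_c$ is open in a variety of Fano type, then the class of $Z_c$ is at most $3(p-1)$. A smooth cubic has class $3\cdot 2^{p-2}$. Only countably many cubics admit such a compactification, up to equivalence, and none with isolated singularities does if $p\ge 12$ (Proposition \ref{fano}). They are not all Jordan norms: they include every reducible cubic, and the determinant on the traceless part of a simple cubic Jordan algebra (Proposition \ref{sections}).

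The second question belongs to the theory of quasi-complete homogeneous spaces \cite{bb,bbk}: does $X_c$ have a \emph{small} compactification, one whose boundary has codimension at least two? This was left open in \cite{hm}, where a first step towards a positive answer was taken for smooth cubics. We prove that \emph{if $Z_c$ is smooth, $X_c$ has a small compactification if and only if $p\le 2$}. More generally there is none, however singular, when $p\ge 3$ and the class of $Z_c$ exceeds $7/8$ of its maximal value. This covers all nodal cubics for $p\ge 290$ (Proposition \ref{small}). The algebra of sections of the contact line bundle is then not finitely generated. Earlier quasi-complete homogeneous spaces with no small compactification were derived from known counterexamples to Hilbert's fourteenth problem \cite{bbk,avdeev}.

We do not obtain the complete list of singular cubics for which a small compactification exists, and we do not know whether such a compactification can always be chosen of Fano type.

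\section{The symplectic cone of a cubic}

Let $V$ be a vector space with basis $v_1,\dots,v_p$, and $W$ one with basis $w_1,w_2$. Let $c\in S^3V^*$. We write $c(x)=c(x,x,x)$ and $c_i=\partial c/\partial x_i$, and always assume that $Z=Z_c\subset\PP V$ is not a cone.

We recall the construction of \cite{hm}. Let $N$ be the unipotent group with Lie algebra $\fn=\fn_1\oplus\fn_2\oplus\fn_3=(V\otimes W)\oplus V^*\oplus W$, where
$$[v\otimes w,v'\otimes w']=\det(w,w')\,c(v,v',\cdot),\qquad [v^*,v\otimes w]=v^*(v)w.$$
Let $G=N\rtimes SL(W)$. Put $\ell=\BC w_1$ and $A_\ell=\exp(V\otimes\ell)$. Let $B_\ell\subset SL(W)$ be the stabilizer of $\ell$, with unipotent radical $U_\ell$. Then $X_c=G/A_\ell B_\ell$. It has an invariant contact structure, whose line bundle $L$ is the pull-back of $\cO_{\PP W}(1)$. Moreover ${\rm Pic}(X_c)=\ZZ L$ and $\cO(X_c)=\BC$ \cite[Propositions 1--3]{hm}. We are interested in the algebra
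$$R=\bigoplus_{k\ge 0}R_k,\qquad R_k=\Gamma(X_c,L^k).$$

Take coordinates $(a,b,x)$ on $\BC^2\times V$. Let $Y_a$ be the cotangent bundle of $\{a\ne0\}$, with fiber coordinates $(\alpha,\beta,y)$, where $y\in V^*$. Let $Y_b$ be that of $\{b\ne 0\}$, with fiber coordinates $(\alpha',\beta',y')$. Glue them into a variety $Y$ by the translation by $d(c/ab)$:
$$\alpha'=\alpha-\frac{c}{a^2b},\qquad \beta'=\beta-\frac{c}{ab^2},\qquad y_i'=y_i+\frac{c_i}{ab}.$$
(Phases of this kind are familiar from the minimal representations of \cite{ks}.) Since $c/ab$ is homogeneous of degree one, the form
$$\theta=a\,d\alpha+b\,d\beta+\sum x_i\,dy_i$$
has the same expression in both charts, and $\omega=d\theta$ is symplectic. We normalize the Poisson bracket by $\{\alpha,a\}=\{\beta,b\}=\{y_i,x_i\}=1$. The \emph{degree} is the grading for which $a,b,x$ have degree one and the fiber coordinates have degree zero. Besides $a,b,x_i$, the following functions of degree one are regular on $Y$:
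\begin{gather*}
\xi_i=ay_i=ay_i'-c_i/b,\qquad \eta_i=by_i+c_i/a=by_i',\\
e=a\beta=a\beta'+c/b^2,\qquad f=b\alpha-c/a^2=b\alpha',\\
h=a\alpha-b\beta=a\alpha'-b\beta',\\
t=3(a\alpha+b\beta)+2y(x)=3(a\alpha'+b\beta')+2y'(x).
\end{gather*}

\begin{prop}\label{model}
The quotient of $Y$ by the $\BC^*$-action defining the degree is $X_c$. The form $\theta$ defines its contact structure, and $\cO(Y)=R$.
\end{prop}

\begin{proof}
The functions $e,h,f$ form an $\fsl_2$-triple. They commute with the $x_i$, and act on $(a,b)$ and on $(\xi_i,\eta_i)$ as $\fsl(W)$ acts on $(w_1,w_2)$. The only non-zero brackets between $\xi_i,\eta_i,x_i,a,b$ are
$$\{\xi_i,\eta_j\}=6c(v_i,v_j,x),\qquad \{\xi_i,x_i\}=a,\qquad \{\eta_i,x_i\}=b.$$
Hence $v_i\otimes w_1\mapsto\xi_i$, $v_i\otimes w_2\mapsto \eta_i$, $v^*\mapsto 6v^*(x)$, $w_1\mapsto -6a$, $w_2\mapsto -6b$ extends to a Lie homomorphism from $\fg={\rm Lie}(G)$ to $\cO(Y)$.

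On $Y_a$ the coordinates are polynomials in $1/a$ and these functions, and similarly on $Y_b$. So the moment map embeds $Y$ as a closed subvariety of the $G$-stable open set $\{(a,b)\neq 0\}$ of $\fg^*$. The image is tangent to the coadjoint action, hence $G$-stable. The Hamiltonian fields of $\fg$ span every tangent space, so $Y$ is a single orbit.

Let $o\in Y_b$ be the point where $b=1$ and the other coordinates vanish. The Lie algebra of its stabilizer is spanned by $e$ and the $\xi_i$. As $Y$ is simply connected, the stabilizer is $A_\ell U_\ell$, and $Y/\BC^*=G/A_\ell B_\ell$. The $\BC^*$-bundle $Y\to X_c$ is pulled back from $\BC^2\setminus 0\to\PP^1$, whence $\cO(Y)=R$. Finally $\theta$ is $G$-invariant, and at $o$ it kills the fields of $\fn_1+\fn_2+\ell+\fsl(W)$. This is the contact hyperplane of \cite{hm}.
\end{proof}

A normal projective variety $X$ is \emph{of Fano type} if there is a klt pair $(X,\Delta)$, with $\Delta\ge 0$, such that $-(K_X+\Delta)$ is ample. By \cite[Theorem 1.1]{gost}, a $\QQ$-factorial normal projective variety is of Fano type if and only if its Cox ring is finitely generated with klt singularities. The first equivalence below is essentially in \cite{bb}.

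\begin{prop}\label{criteria}
\begin{enumerate}
\item $X_c$ has a small compactification if and only if $R$ is finitely generated. This holds if $X_c$ has a normal compactification with finitely generated Cox ring. Then $\bar Y=\Spec R$ is normal, and $Y$ is the complement in $\bar Y$ of the set $\{a=b=0\}$, which has pure codimension two.
\item $X_c$ has a compactification of Fano type if and only if $R$ is finitely generated and $\bar Y$ is klt. Then $\Proj R$ is a small klt Fano compactification, whose smooth locus is a contact manifold.
\end{enumerate}
\end{prop}

\begin{proof}
The ring $R$ is normal, with $R[1/a]=\cO(Y_a)$ and $R[1/b]=\cO(Y_b)$. The sequence $a,b$ is regular: if $bu=av$, then $u/a=v/b$ is regular on $Y$. If $R$ is finitely generated, this gives the description of $\bar Y$, and shows that $\Proj R$ is a normal small compactification. It has class group $\ZZ L$, so it is $\QQ$-factorial. Its Cox ring is $R$, its anticanonical class is $(p+2)L$, and the contact structure extends to its smooth locus by Hartogs' theorem.

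Conversely, an ample divisor on a normalized small compactification restricts to a positive power of $L$. So a Veronese subring of $R$ is finitely generated, and therefore $R$ is too.

Let $\bar X$ be any normal compactification, with boundary divisors $D_1,\dots,D_r$. Its class group is free on the $D_i$ and an extension of $L$. Inverting the canonical sections $s_i$ of the $D_i$ in its Cox ring gives $R[s_1^{\pm1},\dots,s_r^{\pm1}]$. So finite generation and the klt property pass from the Cox ring to $R$. If $\bar X$ is of Fano type, so is a small $\QQ$-factorialization, which still contains $X_c$. Now (2) follows from the theorem just quoted.
\end{proof}

\section{Weights}

The Hamiltonian $t$ generates an action $\sigma$ of $\BC^*$ on $Y$. The \emph{weights} of the coordinates for $\sigma$ are $3$ for $a,b$, $\,2$ for $x$, $\,-3$ for $\alpha,\beta$, and $-2$ for $y$. This action commutes with $SL(W)$ and preserves $\theta$. The value of $\theta$ on its generating vector field is $-t$.

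The next argument rests on Atiyah's obstruction to holomorphic connections \cite{atiyah}, which also excludes compact curves from the canonical extensions of \cite{gw}. The prototype of the phenomenon is the ring of differential operators on a cubic cone \cite{bgg}.

\begin{prop}\label{negative}
If $R$ is finitely generated, it contains a non-zero element of negative weight.
\end{prop}

\begin{proof}
Suppose that all weights are non-negative. Let $R^0$ be the subring of weight zero, and let $P$ be the Proj of $R$ for the grading by weight. Then $P$ has dimension $2p+3$ and is projective over $Q=\Spec R^0$. The variety $Q$ is isomorphic to the fixed locus of $\sigma$, which lies in $\{a=b=0\}$. So $\dim Q\le 2p+2$, and the fibers of $P\to Q$ have positive dimension.

The set $\{a=b=0\}$ has codimension at least two in $P$. Its trace on a general fiber is therefore empty or of codimension at least two. On this fiber $t\in R^0$ takes a constant value $t_0\ne0$. Cutting by hyperplanes, we find a smooth complete curve $C$ and a non-constant morphism
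$$C\to P\setminus\{a=b=0\}=Y/\sigma$$
along which $t=t_0$. The function $a/b$ is not constant on $C$, because the open sets $\{a\ne0\}$ and $\{b\ne 0\}$ of $P$ are affine.

The hypersurfaces $\{a=1\}$ and $\{b=1\}$ of $Y$ are finite over these two open sets. After replacing $C$ by a finite cover, we can lift it to them by rational maps $s_a$ and $s_b=\sigma(\varphi)s_a$, where $\varphi^3=a/b$. The map $s_a$ is regular away from the zeros of $\varphi$, and $s_b$ is regular away from its poles. Now
$$s_b^*\theta=s_a^*\theta-t_0\,d\varphi/\varphi.$$
Add the residues at the zeros of $\varphi$. The form $s_b^*\theta$ is regular there, and $s_a^*\theta$ contributes zero by the residue theorem. We get $t_0\deg\varphi=0$, a contradiction.
\end{proof}

For the rest of this section and in the next one, $p\geq 3$; in particular $Z$ is reduced. Consider the bigraded ring and the derivation
$$\cA=\BC[x,y]/(c(x),\,y(x)),\qquad \delta=\sum c_i\,\partial/\partial y_i.$$
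Let $g\in\cA$ be non-zero, of bidegree $(d,k)$, and let $n$ be the largest integer with $\delta^ng\ne0$. Put $m=k-n$. We say that $g$ has \emph{type} $(d,k,m)$. Over a smooth point $[x]$ of $Z$, the form $g(x,\cdot)$ on $x^\perp$ has degree at most $n$ in the direction $dc(x)$. So it vanishes to order at least $m$ along the line $\BC\,dc(x)$.

Let $\cM\subset Y$ be the subscheme $e=f=h=t=0$. It is stable under $K=SL(W)\times\sigma(\BC^*)$. On $Y_a$ its ideal is $(\alpha,\beta,c(x),y(x))$, and similarly on $Y_b$. So $\cM$ is a complete intersection, in which $\cM\cap Y_a=\Spec\cA[a^{\pm1},b]$ is schematically dense. On this open set,
\begin{equation}\label{fields}
\{e,\cdot\}=a\partial_b,\qquad \{h,\cdot\}=a\partial_a-b\partial_b,\qquad \{f,\cdot\}=b\partial_a+a^{-2}\delta .
\end{equation}

\begin{prop}\label{type}
If $R$ contains a non-zero element of negative weight, then $\cA$ contains an element of type $(d,k,m)$ with $2d+k<3m$.
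\end{prop}

\begin{proof}
Let $\phi\ne0$ have weight $w<0$, and let $\cI$ be the ideal sheaf of $\cM$. Choose the largest $j$ such that $\phi$ is a section of $\cI^j$. The sheaf $\cI^j/\cI^{j+1}$ is free over $\cO_\cM$ on the monomials of degree $j$ in $e,f,h,t$, which have weight zero. A non-zero coefficient of $\phi$ is thus a function on $\cM$ of weight $w$.

The functions of weight $w$ on $\cM$ form a rational $SL(W)$-module. Take in it a highest weight vector, with $h$-eigenvalue $n'$. By \eqref{fields} it equals $a^{n'}g$, with $g\in\cA$. It is killed by $\{f,\cdot\}^{n'+1}$, and setting $b=0$ gives $\delta^{n'+1}g=0$. A non-zero bihomogeneous component of $g$ then has $n\le n'$ and $2d-2k+3n'=w$. Hence $2d+k-3m=2d-2k+3n\le w<0$.
\end{proof}

\section{Polar varieties}

The \emph{class} $d^\vee$ of $Z$ is the number of smooth points whose tangent hyperplane lies in a general pencil. It is the degree of the dual variety if this is a hypersurface, and zero otherwise. The \emph{polar quadrics} $\partial_vc=0$, $v\in V$, have the singular locus of $Z$ as base locus. Let $\Omega\subset\Spec\cA$ be the open set where $dc(x)\ne0$.

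\begin{prop}\label{bezout}
Let $g_1,\dots,g_r\in\cA$ have types $(d_i,k_i,m_i)$, with $r\le p-2$. If their common zeros have codimension at least $r$ in $\Omega$, then
$$d^\vee\prod_i m_i\ \le\ 3\cdot 2^{p-2-r}\Big(\prod_i d_i+\sum_ik_i\prod_{j\ne i}d_j\Big).$$
\end{prop}

\begin{proof}
We may assume all $m_i>0$. Take general $\pi_1,\pi_2\in V^*$, and put $y=s_1\pi_1+s_2\pi_2$. The equations $c(x)=y(x)=0$, of bidegrees $(3,0)$ and $(1,1)$, define a subscheme of $\PP V\times\PP^1$. It maps isomorphically to $Z$ over $Z^\circ=Z_{reg}\setminus\{\pi_1=\pi_2=0\}$.

The $d^\vee$ points where $dc(x)\in\langle\pi_1,\pi_2\rangle$ lie in $Z^\circ$. Indeed, the pairs formed by a point $[x]\in Z_{reg}$ and a pencil containing $dc(x)$ and contained in $x^\perp$ depend on $2p-5$ parameters, while pencils depend on $2p-4$. At these points $y$ is proportional to $dc(x)$. So the equation $g_i(x,y)=0$, of bidegree $(d_i,k_i)$, has multiplicity at least $m_i$ at each of them.

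The map $(x,\pi_1,\pi_2)\mapsto(x,\pi_1(x)\pi_2-\pi_2(x)\pi_1)$ to $\Omega$ is smooth where $\pi_1(x)$ and $\pi_2(x)$ are not both zero. Since the pencil is general, the $r$ equations $g_i(x,y)=0$ cut out a subset of codimension at least $r$ in $Z^\circ$. The quadrics $\partial_vc$ with $\pi_1(v)=\pi_2(v)=0$ have our $d^\vee$ points as their only common zeros in $Z^\circ$. Add $p-2-r$ general such quadrics. We now have $p$ equations on $\PP V\times\PP^1$. Each of the $d^\vee$ points is an isolated solution, of multiplicity at least $\prod m_i$. The right-hand side of the statement is the B\'ezout number of this system, which bounds the sum of the multiplicities of its isolated solutions \cite[\S12.2]{fulton}.
\end{proof}

We say that $Z$ has \emph{large class} if $d^\vee>\frac78\cdot 3\cdot2^{p-2}$. Smooth cubics have large class.

\begin{prop}\label{factorial}
Suppose that $Z$ has large class. If $p\le4$, then $Z$ is smooth. If $p\ge5$, then $\cA$ is factorial. In both cases $\cA$ is a domain.
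\end{prop}

\begin{proof}
Let $P_j$ be the closure of the intersection of $Z_{reg}$ with $j$ general polar quadrics. We have $\deg P_{j+1}\le2\deg P_j$ and $\deg P_{p-2}=d^\vee$. Hence $\deg P_j>\frac78\cdot 3\cdot 2^j$ for $j\le p-2$.

Suppose that the singular locus is non-empty, of codimension $j\le3$ in $Z$. Then $j$ general polar quadrics meet $Z$ properly, and B\'ezout's theorem gives
$$\sum_\Lambda e_\Lambda\deg\Lambda=3\cdot2^j-\deg P_j<3\cdot 2^{j-3}.$$
Here $\Lambda$ runs over the components of codimension $j$ of the singular locus, and $e_\Lambda\ge2$ is the intersection multiplicity along $\Lambda$. So $j=3$, and there is a single $\Lambda$, which is linear with $e_\Lambda=2$. This settles the case $p\le4$.

The equality $e_\Lambda=2$ means that, in a general transversal slice, the tangent cone of $Z$ is a quadric which has no line in common with the tangent hyperplanes of the three polar quadrics. These hyperplanes contain its vertex, so the quadric is non-degenerate. A general three-dimensional linear section of $Z$ thus has one node and no other singularity. Put this node at $(1:0:\dots:0)$ and write $c=x_1q+c'$, where $q,c'$ do not involve $x_1$. On the linear section, $q=c'=0$ is a smooth curve in $\PP^3$, since a singular point of it would give a second singular point of the threefold. So the complete intersection $(q,c')$ is a prime ideal, and $q$ is prime in the domain $S=\BC[x]/(c)$. As $S[1/q]=\BC[x_2,\dots,x_p][1/q]$ is factorial, so is $S$, by Nagata's criterion.

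In the remaining cases with $p\ge5$, the complete intersection $S$ is regular in codimension three. It is factorial by Grothendieck's theorem \cite[XI, 3.14]{sga}.

The ring $\cA=S[y]/(y(x))$ is Cohen--Macaulay. Away from the nowhere dense set $x=0$, its spectrum is a vector bundle over $\Spec S\setminus0$. So $\cA$ is a domain. For $p\ge5$ the ring $S/(x_1)$ is a domain, and the same argument shows that $\cA/(x_1)$ is one. Since $\cA[1/x_1]=S[1/x_1][y_2,\dots,y_p]$, Nagata's criterion applies again.
\end{proof}

An element of type $(d,k,k)$ is a section of $S^kT_Z(d-k)$ on $Z_{reg}$. For smooth $Z$, the case $m=k$ of the next statement is therefore contained in the vanishing theorems of \cite{hls}; see also \cite{mallory}. Our use of polar curves is close to that of the tangent map in \cite{bdo}.

\begin{prop}\label{vanishing}
If $Z$ has large class, every type $(d,k,m)$ occurring in $\cA$ satisfies $2d+k\ge3m$.
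\end{prop}

\begin{proof}
Let $g$ have type $(d,k,m)$. First let $p=3$ or $4$, so that $Z$ is smooth. If $p=3$, put $\Pi=V^*$ and $C=Z$. If $p=4$, take a general $v\in V$, and put $\Pi=v^\perp$ and $C=Z\cap\{\partial_vc=0\}$. Then $C$ is a plane cubic of gonality $2$, or a canonical sextic of gonality $3$.

Let $\cE$ be the kernel of the surjection $\Pi\otimes\cO_C\to\cO_C(1)$. It has rank two and determinant $\cO_C(-1)$. A line subbundle $M^{-1}\subset\cE$ defines a map $C\to\PP\Pi$, which is not constant because $C$ spans $\PP V$. So $\deg M$ is at least the gonality, hence at least $\frac12\deg C$. Thus $\cE$ is semistable.

The fiber $\cE_x=\Pi\cap x^\perp$ contains $dc(x)$, and $y\mapsto y\wedge dc(x)$ is a nowhere vanishing section of $\cE^*(1)$. The restriction of $g$ to $\cE$ is a section of $S^k\cE^*(d)$ divisible by the $m$-th power of this one. It is non-zero. This is clear for $p=3$. For $p=4$, the triples $(x,y,v)$ with $(x,y)\in\Omega$, $y\wedge dc(x)\ne0$ and $y(v)=\partial_vc(x)=0$ form an irreducible variety, dominating both $\Omega$ and $V$. We get a non-zero section of $S^{k-m}\cE^*(d-m)$. This bundle is semistable of slope $\frac12(2d+k-3m)\deg C$, which must then be non-negative.

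Now let $p\ge5$, and suppose $2d+k<3m$. Types add under multiplication and $\cA$ is factorial, so we may assume that $g$ is prime. Note that $m\ge1$. If $m=1$, then $d=0$ and $k\le2$. In that case $g$ is a form of degree at most two on $V^*$ which vanishes on the dual variety, and $d^\vee\le2$. So $m\ge2$.

We get a second equation $g'$, of type $(d',k',m')$, by differentiating. Put $n=k-m$. If $n\ge1$, take $g'=\delta g$, of type $(d+2,k-1,m)$. If $n=0$, use the derivations $x_i\partial/\partial y_j-x_j\partial/\partial y_i$ of $\cA$. They commute with $\delta$, and span the tangent space to $x^\perp$ for $x\ne0$. So one of them sends $g$ to a non-zero $g'$, of type $(d+1,k-1,m-1)$. In both cases $g$ does not divide $g'$, since $k'<k$. Proposition \ref{bezout} with $r=2$ gives
$$\tfrac72\,mm'<(d+k)(d'+k')-kk'.$$
If $n=0$, then $d\le m-1$, and the right-hand side is at most $3m(m-1)+1$. If $n\ge1$, then $d+k\le 2m+(n-1)/2$, and it is at most
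$$\Big(2m+\frac n2\Big)^2-\frac14-(m+n)(m+n-1)=3m^2+m-\frac{(3n-1)(n-1)}4\le 3m^2+m.$$
Both are impossible for $m\ge2$.
\end{proof}

\section{Hyperplane sections of Jordan cubics}

Let $\fe$ be a simple Lie algebra, not of type $A$ or $C$, and $O$ its minimal nilpotent orbit. Section 4 of \cite{hm} associates with $\fe$ a cubic $\tilde c$ on a space $\tilde V$, such that $X_{\tilde c}$ is an open subset of $\PP O$ with boundary of codimension two. These are the Jordan norms: $x^3$ for $G_2$, the product $x_0q$ with $q$ non-degenerate for the orthogonal algebras, and the determinants of the four simple cubic Jordan algebras for $F_4,E_6,E_7,E_8$. The corresponding $\bar Y$ is the closure $\bar O$, which is normal and Cohen--Macaulay.

When $\fe$ has rank at least four, the simple ideals of the Jordan algebra $\tilde V$ are irreducible and pairwise non-isomorphic modules over ${\rm Aut}(\tilde c)^0$. We pass to a hyperplane by an additive Hamiltonian reduction, and turn it into a reduction by $SL_2$ through Grosshans' transfer principle. See \cite{fl} for affine closures of cotangent bundles obtained as Hamiltonian reductions.

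\begin{prop}\label{sections}
Suppose that $\fe$ has rank at least four. Let $V\subset\tilde V$ be a hyperplane containing no simple ideal, such that $c=\tilde c|_V$ does not define a cone. Then $X_c$ has a small klt Fano compactification.
\end{prop}

\begin{proof}
Let $\tilde Y\subset O$ be the cone of Section 2 for $\tilde c$, and put $\nu=\dim O$. Let $\epsilon\in\tilde V^*=\fn_2\subset\fe$ be an equation of $V$, seen as a function on $\bar O$. Its Hamiltonian flow is the action of a group $U\simeq\BC$, by translation of $y$ along $\epsilon$. The charts show that the cone $Y$ of $c$ is the quotient of $\tilde Y\cap\{\epsilon=0\}$ by $U$.

We first check that $\epsilon$ vanishes on no component $D$ of the boundary $\bar O\cap\{a=b=0\}$. Let $\psi$ be the highest root, and $\rho$ the simple root such that $\psi-\rho$ is a root. By \cite[\S4]{hm}, $\fn_1,\fn_2,\fn_3$ are the positive parts of the grading of $\fe$ by $H_\psi+H_{\psi-\rho}$. The boundary is Borel-stable and of pure codimension two, so $D$ is the cone over a Schubert variety of codimension two. It contains a root vector for $-s_\gamma s_\rho\psi$, where $\gamma$ is a simple root adjacent to $\rho$. In rank at least four both roots are long. So $s_\gamma s_\rho\psi=\psi-\rho-\gamma$, which is a root of $\fn_2$. Hence $x$ is not identically zero on $D$. The span of $x(D)$ is stable under ${\rm Aut}(\tilde c)^0$, so it contains a simple ideal, and our claim follows.

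By the graded Jacobson--Morozov theorem there is an $\fsl_2$-triple $(\epsilon,\kappa,\epsilon')$ with $\kappa$ in the degree zero part of $\fe$. The plane $\fn_3$ lies in both the kernel and the image of ${\rm ad}\,\epsilon$, so $\kappa$ has positive eigenvalues on it. After conjugating by $SL(W)$, we may assume that $a$ and $b$ are eigenvectors. Then $\partial\kappa/\partial\alpha$ is a unit on $\tilde Y_a$, and $\partial\kappa/\partial\beta'$ is a unit on $\tilde Y_b$. So $\tilde Y\cap\{\epsilon=\kappa=0\}$ is smooth and irreducible. By the previous paragraph, the rest of $\bar O\cap\{\epsilon=\kappa=0\}$ has codimension at least three. Since $\bar O$ is Cohen--Macaulay, the ideal $(\epsilon,\kappa)$ is prime. It does not contain the linear form $\epsilon'$. Thus, if $\mu:\bar O\to\fsl_2^*\simeq S^2\BC^2$ is the moment map of our triple, $\mu^{-1}(0)$ has pure dimension $\nu-3$.

Now consider the $SL_2$-scheme
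$$\cZ=\{(z,u,u')\in\bar O\times\BC^2\times\BC^2,\ \ \mu(z)=uu'\}.$$
If $u\ne0$ is fixed by $U$, the equation says that $\epsilon(z)=0$, and it determines $u'$. So the open set $\cZ^\circ$ where $u\ne0$ and $z\in\tilde Y$ is $SL_2\times_U(\tilde Y\cap\{\epsilon=0\})$. It is smooth and irreducible of dimension $\nu+1$, and $\cO(\cZ^\circ)^{SL_2}=R$. Its complement is the union of $\mu^{-1}(0)\times\BC^2$ and of the part with $u\ne0$ and $z\notin\tilde Y$. Both have dimension at most $\nu-1$. Hence $\cZ$ is a complete intersection in a Cohen--Macaulay variety, and is normal. It follows that $R=\cO(\cZ)^{SL_2}$ is finitely generated.

It remains to bound the singular locus of $\bar Y=\cZ/\!/SL_2$, a variety of dimension $\nu-2$. Take a point $(z,u,u')$ with closed orbit and $(u,u')\ne0$. Its stabilizer is reductive and unipotent, hence trivial. Also $z\ne0$, for otherwise $uu'=0$ and the orbit is not closed. As $\cZ$ is the zero fiber of a moment map, it is smooth at this point. By Luna's slice theorem, $\bar Y$ is smooth at its image. So the singular locus lies in $\mu^{-1}(0)/\!/SL_2$.

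The fixed locus of $SL_2$ in $O$ is a symplectic submanifold contained in $\mu^{-1}(0)$. As $\nu-3$ is odd, no component of $\mu^{-1}(0)$ is fixed pointwise. The general orbit in each component then has dimension at least two, and $\dim\mu^{-1}(0)/\!/SL_2\le\nu-5$. So $\bar Y$ is smooth in codimension two. By Flenner's theorem \cite{flenner}, a $j$-form on the smooth locus of a normal variety extends to a resolution if the singular locus has codimension at least $j+2$. Thus $\theta$ extends, and so does the generator $(d\theta)^{p+2}$ of the canonical sheaf. The singularities of $\bar Y$ are canonical, and Proposition \ref{criteria} concludes.
\end{proof}

\noindent{\it Remark}. This applies to the traceless parts of the simple cubic Jordan algebras, with $p=5,8,14,26$. It also shows that \emph{$X_c$ has a small klt Fano compactification for every reducible cubic $c=lq$}. If $p\ge3$ and $q$ is non-degenerate, $c$ is the section of $x_0q$ by $x_0=l$. A binary cubic with distinct roots is the section of $x_1x_2x_3$ by $x_1+x_2+x_3=0$. The other reducible cubics which do not define cones are Jordan norms.

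\section{Compactifications}

Some positivity has to be required of a compactification. Proposition 6 of \cite{hm} is stated for smooth projective contact compactifications, but its proof relies on the results of \cite{keb} on lines, which concern the Fano case. This restriction is needed.

\begin{prop}\label{nonfano}
For every $c$, the contact manifold $X_c$ is an open subset of $\PP(T^*E)$ for some smooth projective variety $E$.
\end{prop}

\begin{proof}
Put $u=a\alpha+b\beta+y(x)$ on $Y_a$, and define $u'$ in the same way on $Y_b$. Then $u'=u+c/ab$. So $(b/a,x/a,u/a)$ and $(a/b,x/b,u'/b)$ are the charts of a smooth variety $E^\circ$, affine over $\PP^1$, to which $X_c$ maps. On the chart $a=1$ of $X_c$, the functions $b,x,u,\beta,y$ are coordinates and $\theta=du-\beta\,db-\sum y_idx_i$. The other chart is similar. Hence $\theta$ defines an open immersion of contact manifolds $X_c\to\PP(T^*E^\circ)$. Take for $E$ a smooth projective completion of $E^\circ$.
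\end{proof}

For compactifications of Fano type, no assumption on smoothness or on the contact structure is needed to restrict the cubic.

\begin{prop}\label{fano}
Suppose that $X_c$ has a compactification of Fano type.
\begin{enumerate}
\item If $p\ge3$, the class of $Z_c$ is at most $3(p-1)$.
\item If $Z_c$ has at most isolated singularities, then $p\le11$.
\item Up to linear equivalence, there are only countably many such cubics.
\end{enumerate}
\end{prop}

\begin{proof}
By Proposition \ref{criteria}, $\bar Y$ is klt. So $\omega$ extends to a regular form on a resolution of $\bar Y$ \cite[Theorem 1.4]{gkkp}, which we take to be an isomorphism over $Y$.

(1) For a one-parameter subgroup $\lambda$ of $K$, let $\cN_\lambda\subset\bar Y$ be the set of points $z$ such that $\lambda(s)z$ tends to the vertex as $s\to0$. We claim that $\cN_\lambda\cap Y$ is isotropic. Compose $\lambda(s^j)$ with the action of $s^{-1}$ defining the degree, and call the result $\tau(s)$. Looking at a finite set of homogeneous generators of $R$, we see that $\tau$ also contracts $\cN_\lambda$ to the vertex when $j$ is large. Moreover $\tau(s)^*\omega=s^{-1}\omega$. Let $F\subset\cN_\lambda\cap Y$ be a smooth irreducible subvariety. The map $(s,z)\mapsto\tau(s)z$ on $\BC\times F$ lifts to the resolution at the generic point of $\{0\}\times F$. The pull-back of $\omega$ is therefore regular there. It restricts to $s^{-1}\omega|_F$ on $\{s\}\times F$, so $\omega|_F=0$, as claimed.

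Let $\cN\subset\bar Y$ be the common zero set of the $K$-invariants of positive degree. It is cut out by the space $R_k^K$ of invariants of some single degree $k>0$. By the Hilbert--Mumford criterion, $\cN$ is the union of finitely many sets $K\cN_\lambda$.

Let $\cM^\circ\subset\cM$ be the open set where $dc(x)\ne0$. The cotangent space of $Z_{reg}$ at $[x]$ is $(x^\perp/\BC\,dc(x))\otimes\BC x$. So $(x,y)\mapsto y\otimes x$ defines smooth surjections from $\Omega$ and from $\cM^\circ$ to $T^*Z_{reg}$. The second is $K$-invariant, and pulls the canonical symplectic form back to $\pm\omega|_{\cM^\circ}$. The image of $\cN\cap\cM^\circ$ is thus the union of the images of the $\cN_\lambda\cap\cM^\circ$. It is isotropic, so its codimension is at least $p-2$.

By \eqref{fields}, each element of $R_k^K$ restricts on $\cM$ to zero or to an element of $\cA$ of type $(k,k,k)$. These restrictions descend to $T^*Z_{reg}$, where they cut out the image of $\cN\cap\cM^\circ$. So $p-2$ general ones satisfy the hypothesis of Proposition \ref{bezout}. We obtain $d^\vee k^{p-2}\le3(p-1)k^{p-2}$.

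(2) We may assume $p\ge4$, so that $Z$ is irreducible. Suppose that its dual variety is not a hypersurface. The general contact locus is then a linear space of positive dimension. On it $dc$ is a constant covector times a quadratic form, so it meets the singular locus. One of the finitely many singular points thus lies on every tangent hyperplane, and $Z$ is a cone by biduality. This is excluded.

Since the singularities are isolated, the polar curve $P_{p-3}$ has degree $3\cdot2^{p-3}$. This is the number of pairs formed by a point of $Z$ on a general hyperplane and a tangent hyperplane at that point belonging to a general net. By biduality it is the class of a general plane section of the dual hypersurface, so it is at most $d^\vee(d^\vee-1)$. By (1) we get $2^{p-3}\le(p-1)(3p-4)$, that is, $p\le11$.

(3) The pair $(\bar Y,\omega)$ is a conical symplectic variety. Namikawa \cite{namikawa} proved that there are finitely many of these, up to equivariant symplectic isomorphism, once the dimension and the largest degree of a generator are fixed. So there are countably many possible graded Poisson algebras $R$. The automorphism group of each is a linear algebraic group, and the homomorphisms to it from the reductive group $SL_2\times\BC^*$ form countably many conjugacy classes. It is therefore enough to recover $c$ from $R$ and the action of $K$.

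Let $\phi\in R_1$ be a weight vector. Its part of highest order in the fiber coordinates is a function on $T^*((\BC^2\setminus0)\times V)$. So it is a polynomial, linear in $(a,b,x)$. If it involves the fiber coordinates, its weight is at most one. Hence the parts of weight $3$ and $2$ of $R_1$ are $\langle a,b\rangle$ and $\langle x_1,\dots,x_p\rangle$. The action of $SL_2$ determines the pair $(a,b)$ up to a common scalar, and also its Hamiltonians $e,h,f\in R_1$. Finally
$$c(x)=b^2e+abh-a^2f,$$
which determines $c$ up to linear equivalence.
\end{proof}

We come to small compactifications, with no restriction on their singularities.

\begin{prop}\label{small}
Suppose that $p\ge3$ and that the class of $Z_c$ is greater than $\frac78\cdot3\cdot2^{p-2}$. Then $R$ is not finitely generated. The manifold $X_c$ has no small compactification, and no normal compactification with finitely generated Cox ring.

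If $Z_c$ is smooth and $p$ is arbitrary, the following are equivalent:
\begin{enumerate}
\item $X_c$ has a small compactification;
\item $X_c$ has a compactification of Fano type;
\item $p\le2$.
\end{enumerate}
\end{prop}

\begin{proof}
Under the first hypothesis, Propositions \ref{type} and \ref{vanishing} show that $R$ has no non-zero element of negative weight. By Proposition \ref{negative} it is not finitely generated, and Proposition \ref{criteria} applies. For smooth $Z_c$ this proves that (1) implies (3). A cubic in at most two variables is reducible, so (3) implies (2) by the remark after Proposition \ref{sections}. And (2) implies (1) by Proposition \ref{criteria}.
\end{proof}

\noindent{\it Remark}. If the singularities of $Z_c$ are $\nu$ nodes, its class is $3\cdot2^{p-2}-2\nu$. So Proposition \ref{small} applies when $\nu<3\cdot2^{p-6}$. Varchenko's bound \cite{varchenko} gives
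$$\nu\le\binom{p}{\lfloor (p-1)/2\rfloor}\le 2^p\sqrt{\frac2{\pi p}},$$
and the last number is less than $3\cdot2^{p-6}$ for $p\ge290$. In this range no nodal cubic gives a manifold $X_c$ with a small compactification.

\begin{thebibliography}{99}

\bibitem{atiyah}
Atiyah M.F.: {\it Complex analytic connections in fibre bundles}, Trans. Amer. Math. Soc. {\bf 85} (1957), 181--207.

\bibitem{avdeev}
Avdeev R.: {\it An epimorphic subgroup arising from Roberts' counterexample}, arXiv:1102.3543.

\bibitem{bgg}
Bernstein I.N., Gelfand I.M., Gelfand S.I.: {\it Differential operators on a cubic cone}, Russian Math. Surveys {\bf 27} (1972), 169--174.

\bibitem{bb}
Bien F., Borel A.: {\it Sous-groupes \'epimorphiques de groupes lin\'eaires alg\'ebriques} II, C. R. Acad. Sci. Paris S\'er. I Math. {\bf 315} (1992), 1341--1346.

\bibitem{bbk}
Bien F., Borel A., Koll\'ar J.: {\it Rationally connected homogeneous spaces}, Invent. Math. {\bf 124} (1996), 103--127.

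\bibitem{bdo}
Bogomolov F., De Oliveira B.: {\it Symmetric tensors and the geometry of subvarieties of $\PP^N$}, arXiv:math/0609471.

\bibitem{flenner}
Flenner H.: {\it Extendability of differential forms on non-isolated singularities}, Invent. Math. {\bf 94} (1988), 317--326.

\bibitem{fu}
Fu B.: {\it The classification of Fano contact manifolds revisited}, arXiv:2611.01423.

\bibitem{fl}
Fu B., Liu J.: {\it Hamiltonian reductions as affine closures of cotangent bundles}, arXiv:2601.03068.

\bibitem{fulton}
Fulton W.: Intersection theory, Second edition, Springer 1998.

\bibitem{gost}
Gongyo Y., Okawa S., Sannai A., Takagi S.: {\it Characterization of varieties of Fano type via singularities of Cox rings}, J. Algebraic Geom. {\bf 24} (2015), 159--182.

\bibitem{gkkp}
Greb D., Kebekus S., Kov\'acs S., Peternell T.: {\it Differential forms on log canonical spaces}, Publ. Math. IH\'ES {\bf 114} (2011), 87--169.

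\bibitem{gw}
Greb D., Wong M.L.: {\it Canonical complex extensions of K\"ahler manifolds}, J. London Math. Soc. {\bf 101} (2020), 786--827.

\bibitem{sga}
Grothendieck A.: Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux (SGA 2), North-Holland 1968.

\bibitem{hls}
H\"oring A., Liu J., Shao F.: {\it Examples of Fano manifolds with non-pseudoeffective tangent bundle}, J. London Math. Soc. {\bf 106} (2022), 27--59.

\bibitem{hlw}
Hu Z., Liu K., Wan X.: {\it Transverse rational curves and the homogeneity of contact Fano manifolds}, arXiv:2610.38736.

\bibitem{hm}
Hwang J.-M., Manivel L.: {\it Quasi-complete homogeneous contact manifold associated to a cubic form}, arXiv:0812.3777.

\bibitem{ks}
Kazhdan D., Savin G.: {\it The smallest representation of simply laced groups}, Israel Math. Conf. Proc. {\bf 2} (1990), 209--223.

\bibitem{keb}
Kebekus S.: {\it Lines on complex contact manifolds} II, Compos. Math. {\bf 141} (2005), 227--252.

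\bibitem{mallory}
Mallory D.: {\it Bigness of the tangent bundle of del Pezzo surfaces and $D$-simplicity}, arXiv:2002.11010.

\bibitem{namikawa}
Namikawa Y.: {\it A finiteness theorem on symplectic singularities}, Compos. Math. {\bf 152} (2016), 1225--1236.

\bibitem{oai}
OpenAI: {\it Contact Fano manifolds and the LeBrun--Salamon conjecture}, preprint 2026.

\bibitem{varchenko}
Varchenko A.N.: {\it On semicontinuity of the spectrum and an upper estimate for the number of singular points of a projective hypersurface}, Soviet Math. Dokl. {\bf 27} (1983), 735--739.

\end{thebibliography}
\end{document}
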